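\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{assumptions}[theorem]{Assumptions}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cW}{\mathcal W}
\newcommand{\bP}{\mathbf P}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fC}{\mathfrak C}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\pwr}{\partial\Omega_{\mathrm{Rob}}}
\newcommand{\pwd}{\partial\Omega_{\mathrm{Dir}}}
\newcommand{\loc}{\mathrm{loc}}

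\begin{document}

\title[Allegretto--Piepenbrink theory without symmetry]{On the Allegretto--Piepenbrink theorem without symmetry: the spectra of nonoscillatory mixed boundary value problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a real second-order elliptic operator in divergence form, with a Robin condition on a part of the boundary, which has a positive solution outside a compact set. For symmetric operators this property is classically equivalent to the finiteness of the negative spectrum. We determine exactly what it implies without symmetry. The spectrum in the open left half-plane is intrinsically defined. Its negative is the zero set in $\{\Rea z>0\}$ of a function
\[
1-\int_0^\infty e^{-zt}f(t)\,dt,\qquad f\in L^1(0,\infty;\R),
\]
and, if nonempty, it has a simple real point strictly to the right of all the others. Conversely, in every domain of dimension $n\ge2$, each such set is produced exactly, with multiplicities, by an operator $-\Delta+b\cdot\nabla+c$ with smooth real coefficients. In particular, the finiteness theorem fails: a strictly increasing sequence of negative numbers occurs if and only if it is summable.

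\medskip
\noindent 2020 {\em Mathematics Subject Classification.} Primary 35B09; Secondary 35P05, 35J25, 35R30.
\end{abstract}

\maketitle

\section{Introduction}
In a domain $\Omega\subseteq\R^n$, $n\ge2$, consider the elliptic operator
\begin{equation}\label{P}
Pu:=-\operatorname{div}\big(A\nabla u+u\tilde b\big)+\bar b\cdot\nabla u+cu ,
\end{equation}
and on a relatively open part $\pwr$ of the boundary consider the operator
\begin{equation}\label{B}
Bu:=\beta\big(A\nabla u+u\tilde b\big)\cdot\vec n+\gamma u .
\end{equation}
All coefficients are real and measurable, and $\vec n$ is the exterior normal. The rest of the boundary, $\pwd$, is regarded as a part of infinity. We call $(P,B)$ {\em nonoscillatory} if the problem $Pu=0$, $Bu=0$ has a positive solution outside some compact subset of $X:=\Omega\cup\pwr$. Our purpose is to find all the restrictions that this property places on the spectrum.

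For symmetric operators the answer is known. Positive solutions in the whole domain correspond to the absence of negative spectrum, and nonoscillation corresponds to its finiteness. The second statement goes back to a conjecture of Glazman. It is due to Allegretto, Moss and Piepenbrink \cite{Al,MP,Pi}, and to Fischer-Colbrie and Devyver on manifolds (see \cite{De}). Agmon \cite{Ag} related positive solutions to the bottom of the spectrum also for nonsymmetric operators. Pinchover and Versano \cite{PV} developed criticality theory for \eqref{P}--\eqref{B}. They showed that in bounded Lipschitz domains the principal eigenvalue has the least real part in the spectrum, and they proved an Allegretto--Piepenbrink theorem in the symmetric case. These works do not describe the remaining eigenvalues of a nonsymmetric operator.

Several related results concern other classes of nonselfadjoint operators. With complex coefficients, eigenvalues can accumulate at points of the essential spectrum \cite{Pa,Bo}. Sums of negative real parts of eigenvalues are controlled by the real part of the operator \cite{FLLS,BO}; see \cite{BP} for counting estimates, and \cite{Ha} for prescribed spectra under abstract rank-one perturbations. On the inverse side, Colin de Verdi\`ere \cite{CdV} prescribed finitely many eigenvalues of a Laplacian, Boyle and Handelman \cite{BH} characterized the nonzero spectra of primitive real matrices, and Bony and Michel \cite{BM} constructed a real diffusion whose first nonzero eigenvalues are not real.

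We first show that $(P,B)$ is nonoscillatory exactly when it becomes accretive in some weighted $L^2$ space after a compactly supported potential is added. The spectrum of its minimal realization $\bP$ in the open left half-plane does not depend on the weight. We record this {\em unstable spectrum} through the growth rates
\[
Z(P,B):=\{z\in\C \mid \Rea z>0,\ -z\in\sigma(\bP)\},
\]
counted with algebraic multiplicity. The main result (Theorems~\ref{necessary} and~\ref{sufficient}) is that {\em a multiset $Z$ is the unstable spectrum of a nonoscillatory operator if and only if}
\begin{itemize}
\item[(Z1)] {\em $Z$ is the zero set in $\{\Rea z>0\}$, with multiplicities, of $1-\int_0^\infty e^{-zt}f(t)\,dt$ for some real $f\in L^1(0,\infty)$;}
\item[(Z2)] {\em $Z$ is empty, or it contains a simple real point $z_1$ such that $\Rea z<z_1$ for all its other points.}
\end{itemize}
Necessity holds for measurable coefficients and a locally Lipschitz Robin boundary. Sufficiency holds in every such domain, $\R^n$ included, within the class of smooth operators $-\Delta+b\cdot\nabla+c$ with the Neumann condition on $\pwr$. Thus the finiteness theorem is false without symmetry. A real spectrum satisfying (Z2) occurs if and only if it is summable, and eigenvalues can also accumulate at nonreal points. The dimension is optimal, since on an interval every operator can be symmetrized.

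The difficulty in the converse is to place infinitely many eigenvalues exactly, up to the threshold $\Rea z=0$, and to create no others. We build into $\Omega$ a ladder of pipes in which a drift transports the solution with prescribed delays. Each rung is only approximately a delay, and its error is cancelled by the next rung, modulo the function in (Z1). Imitating a graph by an elliptic operator is an idea of \cite{CdV}. Using spectrum that is not prescribed in order to gain positivity is an idea of \cite{BH}.

Section~\ref{s2} fixes the setting and recalls facts on the Wiener algebra. In Section~\ref{s3} we define the unstable spectrum and prove (Z1) and (Z2). Section~\ref{s4} constructs the ladder, and Section~\ref{s5} proves the converse and draws consequences. Two auxiliary constructions are placed in the appendix.

\section{Preliminaries and notations}\label{s2}
We use the following conventions.
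\begin{itemize}
\item Topological notions refer to $X=\Omega\cup\pwr$, and $U\Subset U'$ means that $\overline U$ is a compact subset of $U'$.
\item $\cD$ is the space of Lipschitz functions with compact support in $X$.
\item $\cW$ is the set of bounded nonnegative functions with compact support in $X$.
\item $\C_+:=\{\Rea z>0\}$, and $\hat f(z):=\int_0^\infty e^{-zt}f(t)\,dt$.
\end{itemize}

\begin{assumptions}\label{ass}\
\begin{itemize}
\item Near each point of $\pwr$, the domain $\Omega$ lies on one side of a Lipschitz graph.
\item $X$ is not compact, that is, $\Omega$ is unbounded or $\pwd\neq\emptyset$.
\item $A$ is symmetric, locally bounded and locally uniformly elliptic in $X$.
\item $\tilde b,\bar b\in L^p_\loc(X)$ and $c\in L^{p/2}_\loc(X)$ for some $p>n$.
\item $\beta>0$ and $\gamma/\beta\in L^\infty_\loc(\pwr)$.
\end{itemize}
\end{assumptions}

These assumptions are in force throughout. Solutions and supersolutions are understood weakly, with test functions in $\cD$, with respect to the form
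\[
\mathcal B_{P,B}(u,\varphi):=\int_\Omega\big[(A\nabla u+u\tilde b)\cdot\nabla\varphi+(\bar b\cdot\nabla u+cu)\varphi\big]+\int_{\pwr}\frac\gamma\beta\,u\varphi .
\]
The adjoint $(P^*,B^*)$ is obtained by interchanging $u$ and $\varphi$.

The local boundedness, H\"older and Harnack estimates of \cite{AS,Tr}, elliptic and parabolic, hold on compact subsets of $X$. Indeed, near $\pwr$ we flatten the boundary by a volume-preserving bi-Lipschitz map. The boundary term becomes $\int_{x_n=0}\gamma_1u\varphi=-\int_{x_n>0}\gamma_1(x')\partial_n(u\varphi)$ with $\gamma_1$ bounded, and even reflection gives an interior problem of the form \eqref{P}.

Fix connected, relatively open sets $X_k\Subset X_{k+1}$ with union $X$. Let $V_k$ be the $H^1$-closure of the functions in $\cD$ supported in $X_k$. On $V_k$ the form is closed and sectorial, and the associated operator has compact resolvent (cf.\ \cite[Theorem 3.3]{PV}). Let $S_k(t)$ be its semigroup, extended by zero outside $X_k$, and let $\lambda_k$ be the least real part of its spectrum. The operators $S_k(t)$ are positive and increase with $k$ \cite[Chapter 2]{Ou}. We write $S_k^W$ for the semigroups of $(P+W,B)$.

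We shall use the following comparison principle, obtained by testing with $(v-h)^+$. If $h\ge0$ satisfies $(P,B)h\ge f$, and $v(t)\in V_k$ solves $\partial_tv+(P,B)v=f$ with $v(0)\le h$, then $v(t)\le h$.

Finally, let
\[
\cA:=\{c_0+\hat f\mid c_0\in\R,\ f\in L^1(0,\infty;\R)\},\qquad \|c_0+\hat f\|:=|c_0|+\|f\|_1,
\]
be the real Wiener algebra. We need three standard facts, in which $d>0$.
\begin{itemize}
\item[(W1)] An element of $\cA$ is a unit if and only if it has no zero in $\overline{\C_+}\cup\{\infty\}$. If $u,F\in\cA$ have no common zero there, then $1\in u\cA+F\cA$.
\item[(W2)] If $F\in\cA$ vanishes at $z_1>0$, then $F(z)(z+d)/(z-z_1)\in\cA$.
\item[(W3)] If $e$ is bounded and holomorphic in $\{\Rea z>-\eta\}$ for some $\eta>0$, and real on the real axis, then $e/(z+d)\in\cA$. Bounded pointwise convergence of $e$ in this half-plane implies convergence of $e/(z+d)$ in $\cA$.
\end{itemize}
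Fact (W1) is Gelfand's theorem, and (W2) is a direct computation. Fact (W3) follows from the Paley--Wiener theorem on a vertical line slightly to the left of the imaginary axis.

\section{Nonoscillatory operators}\label{s3}
\subsection{Admissible weights}
\begin{defi}
A positive function $w$ with $w,1/w\in L^\infty_\loc(X)$ is an {\em admissible weight} if, for some $W\in\cW$, all the operators $S_k^W(t)$ are contractions of $L^2(w\,dx)$.
\end{defi}
A locally Lipschitz weight is admissible if $\mathcal B_{P+W,B}(u,wu)\ge0$ for all real $u\in\cD$.

\begin{lemma}\label{pos}
If $(P,B)$ has a continuous positive supersolution in $X$, then $\lambda_k\ge0$ for all $k$. If $\lambda_k\ge0$ for all $k$, then $(P,B)$ and $(P^*,B^*)$ have positive solutions in $X$.
\end{lemma}
\begin{proof}
By comparison with the supersolution, the orbits of bounded functions under $S_k$ are bounded. Hence the adjoint has no eigenvalue with negative real part. For the second statement we argue as in \cite[Theorem 4.1]{PV}. The resolvent of $P+1/k$ on $V_k$ is positive. Apply it to a nonzero nonnegative function supported in $X_k\setminus X_{k-1}$, normalize at a point, and pass to a limit by the Harnack inequality. The adjoint has the same numbers $\lambda_k$.
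\end{proof}

\begin{proposition}\label{gauge}
The following assertions are equivalent:
\begin{enumerate}
\item $(P,B)$ is nonoscillatory;
\item for some $W\in\cW$, $(P+W,B)$ has a positive solution in $X$;
\item $(P,B)$ has an admissible weight.
\end{enumerate}
\end{proposition}
\begin{proof}
$(1)\Rightarrow(2)$: Let $v$ be a positive solution outside a compact set $K$. Choose open sets with $K\subset U_1\Subset U_2\Subset U_3\Subset X_k$, and choose $\mu\ge0$ so that the form of $P+\mu$ is coercive on $V_k$. Let $h_M\in V_k$ solve
\[
(P+\mu+M1_{U_2},B)h_M=1_{X_k\setminus U_2}.
\]
This function is positive and continuous in $X_k$. As $M\to\infty$, it tends to $0$ in $L^2(U_2)$ by the energy estimate. Being a subsolution for $P+\mu$ in $U_2$, it tends to $0$ uniformly on $\overline{U_1}$. It also dominates the solution of the same problem in $X_k\setminus\overline{U_2}$, which is positive and independent of $M$.

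So for suitable $t$ and $M$ we have $th_M>v$ on $\partial U_3$ and $th_M<v$ on $\partial U_1$. The function equal to $th_M$ in $U_1$, to $\min(th_M,v)$ in $U_3\setminus U_1$, and to $v$ elsewhere is a supersolution for $W=(\mu+M)1_{U_3}$. Now apply Lemma~\ref{pos}.

$(2)\Rightarrow(3)$: By Lemma~\ref{pos} there are positive solutions $h$ and $h^*$ of $(P+W,B)$ and of its adjoint. For $S=S_k^W(t)$ we have $Sh\le h$ and $S^*h^*\le h^*$. Hence $|Sf|^2\le h\,S(|f|^2/h)$, and integration against $h^*/h$ shows that $w=h^*/h$ is admissible. This is the usual Schur test.

$(3)\Rightarrow(2)$ follows from Lemma~\ref{pos}, and $(2)\Rightarrow(1)$ is clear.
\end{proof}

Let $w$ be admissible. By monotone convergence, $S_k^W(t)$ converges strongly to a contraction semigroup on $L^2(w\,dx)$. This semigroup is strongly continuous because it dominates each $S_k^W$. We denote its generator by $-(\bP+W)$ and call $\bP$ the {\em minimal realization} of $(P,B)$. The Dyson series shows that $e^{-t\bP}=\lim S_k(t)$, so $\bP$ does not depend on $W$. In the symmetric case one can take $w=1$, and $\bP$ is the Friedrichs extension.

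\subsection{The unstable spectrum}
\begin{theorem}\label{necessary}
Let $(P,B)$ be nonoscillatory and let $w$ be admissible. The spectrum of $\bP$ in the open left half-plane consists of isolated eigenvalues of finite algebraic multiplicity. The multiset $Z(P,B)$ is independent of $w$ and satisfies {\rm(Z1)} and {\rm(Z2)}.
\end{theorem}
\begin{proof}
{\bf Step 1:} Let $W_0$ correspond to $w$, and let $h$ be a positive solution for $P+W_0$. Choose a compact set $K$ of positive measure containing the support of $W_0$. Put $\chi=1_K$, $W=W_0+\chi$ and $S(t)=e^{-t(\bP+W)}$. Since $(P+W,B)h=\chi h$, comparison gives
\begin{equation}\label{transient}
\int_0^\infty S(t)(\chi h)\,dt\le h .
\end{equation}
Let $S^*$ be the adjoint of $S$ with respect to Lebesgue measure. For $f\in L^2(K)$ and $t\ge1$, two applications of the parabolic Harnack inequality give
\[
\sup_K|S(t)f|\le C\int_KS(t+1)|f|\le C\|f\|_1\sup_KS^*(t+1)\chi\le C'\|f\|_1\int_KS(t+2)\chi ,
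\]
with constants independent of $t$. By \eqref{transient}, the operators $\mathsf K(t):=WS(t)\chi$ on $L^2(K)$ satisfy $\int_0^\infty\|\mathsf K(t)\|\,dt<\infty$. They are strongly continuous in $t$, and compact for $t>0$ by the H\"older estimate.

{\bf Step 2:} By dominated convergence there is a real orthogonal projection $\Pi$ of finite rank such that $\mathsf K_1:=\mathsf K(I-\Pi)$ satisfies $\int_0^\infty\|\mathsf K_1\|\,dt<1$. For $z\in\C_+$,
\[
\bP+z=\big(I-W(\bP+W+z)^{-1}\big)(\bP+W+z).
\]
The first factor is block triangular with respect to $L^2(K)\oplus L^2(X\setminus K,w\,dx)$, with diagonal blocks $I-\hat{\mathsf K}(z)$ and $I$. Moreover,
\[
I-\hat{\mathsf K}=(I-\hat{\mathsf K}_1)\big(I-(I-\hat{\mathsf K}_1)^{-1}\hat{\mathsf K}\Pi\big),
\]
and the last factor is block triangular with respect to $\Pi$. So, up to invertible holomorphic factors, $\bP+z$ is the direct sum of an identity and the finite matrix
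\[
\mathsf M(z):=\Pi-\Pi(I-\hat{\mathsf K}_1(z))^{-1}\hat{\mathsf K}(z)\Pi
\]
acting on the range of $\Pi$. Such factors preserve Jordan chains \cite{GS}. Therefore $Z(P,B)$ is the zero set of $F=\det\mathsf M$, with multiplicities. The Neumann series shows that $F\in\cA$ and $F(\infty)=1$. This proves (Z1), and shows that $Z(P,B)$ is discrete and bounded.

For compact $K'\subset X$, the operator $1_{K'}(\bP+z)^{-1}1_{K'}$ does not depend on $w$ when $\Rea z$ is large. Neither do its meromorphic continuation to $\C_+$ and its residues. The rank of a Riesz projection is the largest rank of these compressions. Hence $Z(P,B)$ does not depend on $w$.

{\bf Step 3:} The semigroup $e^{-t\bP}$ is positive, and it is irreducible by the Harnack inequality. If $Z(P,B)\ne\emptyset$, then the spectral bound $z_1$ of $-\bP$ is positive and belongs to the spectrum. So it is a pole of the resolvent. For an irreducible positive semigroup, such a pole is algebraically simple, and the spectrum on the line $\Rea z=z_1$ is $z_1+i\alpha\mathbb Z$ for some $\alpha\ge0$ \cite[C-III, Proposition 3.5 and Theorem 3.12]{Na}. Since $Z(P,B)$ is bounded, $\alpha=0$.
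\end{proof}

\begin{rem}
The standard argument of Step 3 also applies in bounded Lipschitz domains, where the resolvent is compact. It gives the simplicity of the principal eigenvalue, which was left open in \cite[Section 3]{PV}.
\end{rem}

\section{Approximation of delay networks}\label{s4}
\subsection{The ladder}
Let $\Sigma:=[-1,\infty)\times[-4,4]^{n-1}$. Fix a smooth, nondecreasing, unbounded function $\omega_1\ge0$ on $\R$ with $\omega_1'\le1/4$, which is constant near each interval $[2k,2k+1]$. Lemma~\ref{ray} provides a smooth embedding $\Phi:\Sigma\to\Omega$ and a smooth proper function $\omega:X\to[0,\infty)$ such that $\omega\circ\Phi=\omega_1(x_1)$. The function $\omega$ is fixed from now on, and $q:=2+2|\nabla\omega|^2$. The embedding will be modified locally, preserving $\omega\circ\Phi$.

We identify $\Sigma$ with its image. Coefficients prescribed in the coordinates of $\Sigma$ are transported to $\Omega$ so that the integrals in the forms are preserved. The quantity $|\nabla\omega|$ is always computed in the Euclidean coordinates of $\Omega$.

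For $k\ge0$, the {\em cell} $\Sigma_k:=\Sigma\cap\{2k-1\le x_1\le2k+1\}$ contains three unit cubes, the {\em nodes}
\[
N_k^j:=(2k,2k+1)\times(2j,2j+1)\times(0,1)^{n-2},\qquad j\in\{-1,0,1\}.
\]
We write $j=\pm$ for $j=\pm1$. The unit cube between two adjacent nodes is a {\em pipe}. The pipes are oriented as follows:
\[
\begin{array}{lll}
\text{horizontal:}& N_{k-1}^0\to N_k^0,\quad N_k^\pm\to N_{k-1}^\pm &(k\ge1),\\[1mm]
\text{vertical:}& N_0^\pm\to N_0^0,\quad N_k^0\to N_k^\pm &(k\ge1).
\end{array}
\]
In a pipe we use coordinates $(s,y)\in(0,1)\times Y$, where $Y=(0,1)^{n-1}$ and $s=0$ at the initial node. The traces of $u$ at $s=0$ and $s=1$ are denoted by $u_0$ and $u_1$.

Let $\Gamma_k^j$ be the face of $N_k^j$ in $\{x_1=2k+1\}$, and let $\Gamma_k$ be the union of these three faces. For $k\ge-1$ put
\[
D_k:=\Omega\setminus(\Sigma\cap\{x_1\ge2k+1\}).
\]
Let $H_k$ be the closure of $\cD|_{D_k}$ in the norm $\|u\|_{H_k}^2=\int_{D_k}(|\nabla u|^2+q|u|^2)$. Finally, fix $d>10$ so large that on a unit cube $N$
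\begin{equation}\label{dchoice}
\int_N\big(d|\nabla u|^2+(d-10)u^2\big)\ge2\int_{\partial N}u^2+\|u\|_{H^1(N)}^2,
\end{equation}
and put $\tau(z):=(z+d)^{-2}$.

\subsection{Configurations and their responses}
A {\em medium} on $D_k$ consists of real measurable coefficients $A,\rho,b,c$. They equal $I,1,0,q$ outside a set $O$, which is the union of $\Sigma\cap D_k$ and a compact subset of $D_k$. On $O$ they are bounded, $A$ is symmetric, and $A$ and $\rho$ are uniformly positive. For $k\ge0$ define
\[
\ell_j(u):=\int_{N_0^j}\rho u,\qquad \pi_j(u):=\int_{\Gamma_k^j}u\,dy,\qquad m:=\rho|\nabla\omega|^2+|b\cdot\nabla\omega|,
\]
and the bilinear forms on $H_k$
\begin{align*}
\fb_z(u,\varphi)&:=\int_{D_k}\big[A\nabla u\cdot\nabla\varphi+(b\cdot\nabla u+cu+z\rho u)\varphi\big]+\kappa\sum_j\ell_j(u)\ell_j(\varphi),\\
\fa_z(u,\varphi)&:=\fb_z(u,\varphi)+3\int_{\Gamma_k^0}u\varphi\,dy .
\end{align*}
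The constant $\kappa>0$ will be fixed in Proposition~\ref{extend}. The term containing it is an artificial damping of rank three.

\begin{defi}
A medium is {\em $\eta$-stable}, $0<\eta\le1$, if there is $\delta>0$ such that
\begin{equation}\label{stable}
\fb_{-\eta}(u,u)\ge\int_{D_k}mu^2+2\int_{\Gamma_k}u^2\,dy+\delta\|u\|_{H_k}^2\qquad\text{for all real }u\in H_k .
\end{equation}
A {\em configuration of length $k$} is an embedding $\Phi$ together with a medium on $D_k$ which is $\eta$-stable for some $\eta$, satisfies $A=\rho I$ in Euclidean coordinates, and is smooth outside $\Sigma\cap\{x_1\ge2k\}$. A configuration of length $k+1$ {\em extends} it if their coefficients agree in $\{\omega<\omega_1(2k)-1\}$.
\end{defi}

For an $\eta$-stable medium and $\Rea z>-\eta$, the form $\fa_z$ is coercive and
\begin{equation}\label{accr}
\Rea\fa_z(u,\bar u)\ge(\Rea z+\eta)\int_{D_k}\rho|u|^2+2\int_{\Gamma_k}|u|^2\,dy .
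\end{equation}
Let $\alpha,\alpha'$ be linear combinations of the $\ell_j$ and $\pi_j$. The {\em transfer function} $[\alpha',\alpha](z)$ is $\alpha'(u)$, where $\fa_z(u,\cdot)=\alpha$. By \eqref{accr}, the transfer functions between the $\ell_j$ and $\pi_j$ are holomorphic, and bounded for $\Rea z\ge-\eta/2$ in terms of $\eta$ and the masses $\ell_j(1)$. Moreover, $|[\pi_i,\pi_j]|\le1/2$.

We now remove the damping and close the ladder by a feedback $\zeta=(\zeta^+,\zeta^-)\in\C^2$. This gives the form
\[
\fa_z(u,\varphi)-\kappa\sum_j\ell_j(u)\ell_j(\varphi)-\big(\zeta^+\pi_+(u)+\zeta^-\pi_-(u)\big)\pi_0(\varphi).
\]
Its perturbation determinant relative to $\fa_z$ is
\[
\mathcal E(z,\zeta):=\det\big(\delta_{il}-[\alpha_i',\alpha_l](z)\big)_{i,l=1}^4,
\]
where $(\alpha_l)=(\ell_+,\ell_0,\ell_-,\pi_0)$ and $(\alpha_i')=(\kappa\ell_+,\kappa\ell_0,\kappa\ell_-,\zeta^+\pi_++\zeta^-\pi_-)$. Only one row depends on $\zeta$, so
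\[
\mathcal E=E-\zeta^+e^+-\zeta^-e^-,\qquad E=\det\big(I-\kappa[\ell_i,\ell_j]\big).
\]
We call $(E,g)$, where $g=(g^+,g^-):=(\tau e^+,\tau e^-)$, the {\em response} of the configuration. We write $g\cdot\nu=g^+\nu^++g^-\nu^-$.

\begin{lemma}\label{herglotz}
\begin{enumerate}
\item The response of a configuration belongs to $\cA^3$, and $x[\ell_i,\ell_j](x)\to\delta_{ij}\ell_j(1)$ as $x\to+\infty$.
\item Consider a sequence of configurations with common $\eta$ and $\kappa$. Suppose that $\ell_j(1)\to\mu_j$ and that all transfer functions converge at every rational $x>0$. Suppose also that the limit of $[\ell_i,\ell_j](x)$ is $\delta_{ij}\mu_j/x+o(1/x)$ as $x\to+\infty$. Then the responses converge in $\cA^3$.
\end{enumerate}
\end{lemma}
\begin{proof}
The limit in (1) expresses the strong convergence to the identity of $x$ times the resolvent in $L^2(\rho\,dx)$. In (2), Vitali's theorem gives convergence for $\Rea z>-\eta$. The assertions about $g$ follow from (W3).

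For $\xi\in\C^3$ let $T=\sum\bar\xi_i\xi_j[\ell_i,\ell_j]$ and $\mu=\sum|\xi_j|^2\ell_j(1)$. If $\fa_z(u,\cdot)=\sum\xi_j\ell_j$, then $\overline T=\fa_z(u,\bar u)$. So \eqref{accr} gives $\Rea T\ge0$ and $|T|\le\mu/(\Rea z+\eta)$. By the Nevanlinna representation \cite[Chapter 3]{Ak},
\[
T(z)=\int_\R\frac{d\varsigma(s)}{z+\eta-is}
\]
for a positive measure $\varsigma$ of mass $\lim xT(x)=\mu$. Thus $T$ is the Laplace transform of $e^{-\eta t}\int e^{ist}d\varsigma(s)$.

In (2), the measures $\varsigma$ converge vaguely, and by assumption no mass is lost. Hence their Fourier transforms converge pointwise and boundedly, and the above functions of $t$ converge in $L^1$. Polarization gives the assertions for $[\ell_i,\ell_j]$, and so for $E$.
\end{proof}

\subsection{Adding a cell}
Let
\[
\cC:=\{c_0+\hat f\in\cA\mid f\ge0\},\qquad \cC_+:=\{c_0+\hat f\in\cC\mid c_0>0\}.
\]
An element of $\cC_+$ is the Laplace transform of a positive measure whose mass is its norm.

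\begin{proposition}\label{extend}
{\rm(a)} Let $a>0$ and $G\ge1$. There is $\kappa>a$ such that, with $\Lambda:=(z+d+\kappa)^2(z-a+\kappa)$, the triple
\begin{equation}\label{first}
\Lambda^{-1}\big((z+d)^2(z-a),\ G\tau(z+d),\ G\tau(z-a)\big)
\end{equation}
is a limit in $\cA^3$ of responses of configurations of length $0$.

{\rm(b)} Let $\fC$ be a configuration of length $k$ with response $(E,g)$. Let $\nu^\pm\in\cC_+$ satisfy $\|\nu^\pm\|\le1$, and put $\Theta:=1-\tau\sum_\pm\nu^\pm[\pi_\pm,\pi_0]$. Then $\Theta$ is a unit, $|\Theta|\ge1/2$ in $\C_+$, and
\begin{equation}\label{next}
\Theta^{-1}\big(E-g\cdot\nu,\ \tau g\big)
\end{equation}
is a limit in $\cA^3$ of responses of configurations which extend $\fC$.
\end{proposition}

\begin{proof}
We prove (b) in Steps 1--4, and (a) in Step 5. By (W3) we have $\Theta\in\cA$, and $|\Theta-1|\le d^{-2}$ in $\overline{\C_+}$. So $\Theta$ is a unit and \eqref{next} depends continuously on $\nu$. We may therefore assume that the measures corresponding to $\nu^\pm$ are supported in a bounded interval $[0,T_0]$. Decrease the stability parameter $\eta$ of $\fC$ so that $\eta(T_0+1)\le1/4$. It stays fixed for the rest of the proof.

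{\bf Step 1: The limit problem.} For $(u,U),(\varphi,\Psi)\in H_k\oplus\C^3$ consider the form
\begin{multline}\label{limit}
\fa_z(u,\varphi)-U^0\pi_0(\varphi)+\big[(z+d)U^0-\nu^+U^+-\nu^-U^-\big]\Psi^0\\
+\sum_\pm\big[(z+d)U^\pm-\pi_\pm(u)\big]\Psi^\pm .
\end{multline}
Let the coordinates of $\C^3$ play the role of the new face functionals. A feedback $\zeta$ then replaces $\nu$ by $\nu+\zeta$. The block corresponding to $\C^3$ has determinant $(z+d)^3$, and eliminating it leaves
\[
\fa_z(u,\varphi)-\tau\sum_\pm(\nu^\pm+\zeta^\pm)\pi_\pm(u)\pi_0(\varphi).
\]
Perturbation determinants are multiplicative, so the determinant of the limit problem is $\mathcal E(z,\tau(\nu+\zeta))/\Theta$. Its response is therefore \eqref{next}. Its functions $[\ell_i,\ell_j](x)$ differ from those of $\fC$ by $O(x^{-2})$.

By Lemma~\ref{herglotz}, it suffices to find $\eta$-stable extensions whose masses, and whose transfer functions at finitely many given points $z>0$, are arbitrarily close to those of \eqref{limit}. We do so by successive approximations. From now on $z>0$ and all functions are real.

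{\bf Step 2: Nodes of finite conductivity.} Give each of the five pipes in $\Sigma_{k+1}$ the flux $\theta=3$. Assign the unit mass at $0$ to each horizontal pipe, and the measure of $\nu^\pm$ to the vertical pipe ending at $N_{k+1}^\pm$. The coefficients $1$ and $\nu^\pm$ of the coupling terms in \eqref{limit} are the transforms of these measures.

Approximate each measure by finitely many atoms in $(0,T_0+1]$ with the same total mass. The transform then has the form
\[
\theta\int_Ye^{-r(y)}\,dy,\qquad r(y):=L+zT(y),
\]
where $L\ge\log3$ is constant and $T$ is a step function with values in $(0,T_0+1]$. In the horizontal pipes we take $T$ constant, and so small that $T|\nabla\omega|^2\le1/4$ on $\Sigma_{k+1}\cup\Sigma_{k+2}$.

Put $c_0=d-9$ and $c_\pm=d-3$. For $M\ge d$, consider on $H':=H_k\oplus\bigoplus_jH^1(N^j_{k+1})$ the form
\begin{multline}\label{ideal}
\fb_z(u,\varphi)+\sum_j\int_{N_{k+1}^j}\big[M\nabla u\cdot\nabla\varphi+(z+c_j)u\varphi\big]\\
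+\sum_{\text{pipes}}\theta\int_Y(u_0-e^{-r}u_1)\varphi_0\,dy+3\int_{\Gamma^0_{k+1}}u\varphi\,dy .
\end{multline}
For $\varphi=u$, each pipe contributes at least $-\frac\theta2\int_Yu_1^2$. By \eqref{dchoice} and \eqref{stable}, the form is then at least $\delta'\|u\|_{H'}^2+(M-d)\sum_j\int_{N^j_{k+1}}|\nabla u|^2$, with $\delta'>0$ independent of $M$.

As $M\to\infty$, solutions therefore converge weakly to functions which are constant on the new nodes. On such functions \eqref{ideal} reduces to \eqref{limit}, with the approximating transforms as coupling coefficients. Hence the transfer functions are as close as desired for large $M$.

Fix such an $M$. Precompose $\Phi$ with a diffeomorphism which shrinks the three new nodes and is supported in small neighborhoods of them, where $\omega$ is constant. We can thus arrange $\|D\Phi\|^2\le1/M$ on these nodes. This changes neither $D_k$ nor the form \eqref{ideal}.

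{\bf Step 3: Pipes of small diffusivity.} Extend the medium to $D_{k+1}$ by the following table, in the coordinates of $\Sigma$. Here $q_*$ is the maximum of $q$ on $\Sigma_{k+1}$.
\[
\begin{array}{l|cccc}
&A&\rho&b&c\\\hline
\text{node }N_{k+1}^j&MI&1&0&c_j\\
\text{pipe}&\varepsilon I&\theta T(y)&-\theta e_s&\theta L\\
\text{rest of the cell}&\varepsilon I&1&0&q_*
\end{array}
\]
Denote the new form by $\fb^\varepsilon_z$, and let $R$ be the part of the cell outside the nodes. In a pipe, $\int ub\cdot\nabla u=\frac\theta2\int_Y(u_0^2-u_1^2)$ and $c-\eta\rho-m\ge\theta(L-\frac34)\ge\frac34$. In the rest of $R$ we have $c-\eta\rho-m\ge1$, and $m=0$ on the nodes. Hence \eqref{dchoice} and \eqref{stable} give
\begin{equation}\label{uniform}
\fb^\varepsilon_{-\eta}(u,u)\ge\int_{D_{k+1}}mu^2+2\int_{\Gamma_{k+1}}u^2\,dy+\delta'\|u\|_{H'}^2+\int_R\big(\varepsilon|\nabla u|^2+\tfrac12u^2\big),
\end{equation}
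with $\delta'>0$ independent of $\varepsilon$. In particular, the new medium is $\eta$-stable.

Let $u^\varepsilon$ be the solution whose datum is one of the functionals $\ell_j,\pi_j$. By \eqref{uniform}, along a subsequence $u^\varepsilon\rightharpoonup u$ in $H'$ and in $L^2(R)$, while $\varepsilon\nabla u^\varepsilon\to0$ in $L^2(R)$. Test functions supported in the rest of the cell show that $u=0$ there.

In a pipe, test with $\varphi=\psi(1-e^{-\theta(1-s)/\varepsilon})$, where $\psi$ is smooth and compactly supported in $(0,1]\times Y$. Since
\[
\varepsilon\partial_s\varphi-\theta\varphi=\varepsilon\,\partial_s\psi\,(1-e^{-\theta(1-s)/\varepsilon})-\theta\psi ,
\]
we get $\int(-\partial_su^\varepsilon+ru^\varepsilon)\psi\to0$. Therefore
\[
\int u(\partial_s\psi+r\psi)=\int_Yu_1\psi(1,y)\,dy,
\]
where $u_1$ is the trace of $u$ from the terminal node. It follows that $u=u_1(y)e^{-r(y)(1-s)}$ in the pipe.

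For a fixed $\varphi\in\cD$, the contribution of the pipe is thus, up to $o(1)$,
\[
\theta\int u^\varepsilon(\partial_s\varphi+r\varphi)+\theta\int_Y(u^\varepsilon_0\varphi_0-u^\varepsilon_1\varphi_1)\,dy\ \longrightarrow\ \theta\int_Y(u_0-e^{-r}u_1)\varphi_0\,dy .
\]
The closures of the new nodes are disjoint from each other and from $\overline{D_k}$. So the restrictions of functions in $\cD$ are dense in $H'$, and $u$ is the unique solution for the form \eqref{ideal}. Hence the transfer functions converge as $\varepsilon\to0$.

Fix a small $\varepsilon$. By the choice of $\Phi$, we may also assume that $A\le\rho I$ in the whole cell in Euclidean coordinates.

{\bf Step 4: Scalar and smooth coefficients.} We make two more approximations. First, we replace $(A,\rho)$ in the new cell by $(\sigma_iI,\sigma_i)$, with $\sigma_i$ given by Lemma~\ref{homog}.

Second, for fixed $i$, we choose a cutoff $\chi$ with compact support in $D_{k+1}\cap\{\omega>\omega_1(2k)-1\}$ which equals $1$ near $\Sigma\cap\{2k\le x_1\le2k+2\}$. We replace each coefficient $f$ by $(1-\chi)f+\chi f_i$, where $f_i$ is a sequence of mollifications of $f$. The resulting coefficients have the form and smoothness required of a configuration extending $\fC$.

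In both approximations the coefficients change only on a set $O$ for which $H_{k+1}\to L^2(O)$ is compact. They remain uniformly bounded and elliptic there. Also $\rho_i\rightharpoonup\rho$ weakly-$*$, while $b_i\to b$ and $c_i\to c$ almost everywhere. If $u_i\rightharpoonup u$ in $H_{k+1}$, then
\[
\liminf\int A_i\nabla u_i\cdot\nabla u_i\ge\int A\nabla u\cdot\nabla u ,
\]
and $A_i\nabla u_i\rightharpoonup A\nabla u$ if the $u_i$ are solutions. For the first approximation these are the standard properties of $H$-convergence \cite{JKO}, and for the second they are elementary.

Put $\mathfrak q(u):=\fb_{-\eta}(u,u)-\int mu^2-2\int_{\Gamma_{k+1}}u^2$, and define $\mathfrak q_i$ in the same way. Then $\mathfrak q_i(u_i)$ is the sum of three parts:
\begin{itemize}
\item the gradient term $\int A_i\nabla u_i\cdot\nabla u_i$;
\item the term $\int_{D_{k+1}\setminus O}(q-\eta-|\nabla\omega|^2)u_i^2$, whose coefficient is at least $q/2$;
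\item a remainder which converges to the corresponding remainder of $\mathfrak q(u)$ whenever $u_i\rightharpoonup u$.
\end{itemize}
Suppose that along a subsequence $\|u_i\|_{H_{k+1}}=1$, $u_i\rightharpoonup u$ and $\limsup\mathfrak q_i(u_i)\le0$. Then $\mathfrak q(u)\le0$, so $u=0$. The remainder tends to $0$, and hence so do the first two parts. This contradicts the normalization.

Thus \eqref{stable} holds for large $i$, with the same $\eta$ and a uniform $\delta$. The solutions are then bounded, and their weak limits solve the limiting equation. So the transfer functions and the masses converge. This proves (b).

{\bf Step 5: The first cell.} Start from the medium $(I,1,0,q)$ on $D_{-1}$. Give the two pipes of $\Sigma_0$ the flux $\theta=3G$ and the mass $G$ at $0$. Put
\[
c_0=d-3,\qquad c_-=d-3G,\qquad c_+=-a-3G,
\]
and include the damping term. By the Poincar\'e and trace inequalities, for large $\kappa$ we have on each node
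\[
\kappa\int_N|\nabla u|^2+\kappa\Big(\int_Nu\Big)^2+(c_j-1)\int_Nu^2\ge2G\int_{\partial N}u^2+\|u\|^2_{H^1(N)} .
\]
With this in place of \eqref{dchoice}, and with $M\ge\kappa$, Steps 2--4 apply unchanged.

In the limit problem $D_{-1}$ is decoupled from the nodes, and the masses equal $1$. With feedback and without damping, the matrix acting on $(U^0,U^+,U^-)$ is
\[
\begin{pmatrix}z+d&-\zeta^+&-\zeta^-\\-G&z-a&0\\-G&0&z+d\end{pmatrix}.
\]
Its determinant is $(z+d)^2(z-a)-G(z+d)\zeta^+-G(z-a)\zeta^-$. With damping and without feedback the determinant is $\Lambda$, and the inverse matrix is $I/z+O(z^{-2})$. Lemma~\ref{herglotz} now gives (a).
\end{proof}

\section{Operators with prescribed spectrum}\label{s5}
Fix a nonempty multiset $Z$ satisfying (Z1) and (Z2). Let $F\in\cA$, $F(\infty)=1$, be the function in (Z1).

\subsection{Solvable triples}
\begin{defi}
A pair $g\in\cA^2$ is {\em controlling} if there is $C$ such that every $x\in\cA$ can be written as
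\[
x=g\cdot\nu+Fy,\qquad \nu\in\cC^2,\quad y\in\cA,\quad \|\nu^\pm\|,\|y\|\le C\|x\| .
\]
A triple $(E,g)\in\cA^3$ is {\em solvable}, with {\em solution} $(\nu,h)$, if $g$ is controlling and
\[
E-g\cdot\nu=Fh,\qquad \nu\in\cC_+^2,\quad\|\nu^\pm\|<1,\quad h\text{ a unit of }\cA .
\]
\end{defi}

\begin{lemma}\label{open}
\begin{enumerate}
\item If $g$ is controlling and $u\in\cA$ has no zero in $\overline{\C_+}$, then $ug$ is controlling.
\item If $(E,g)$ has a solution $(\nu,h)$, then every sufficiently close triple is solvable, with a solution arbitrarily close to $(\nu,h)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Since $F(\infty)=1$, (W1) gives $1=uu_1+Fu_2$. Decompose $u_1x$ with respect to $g$, multiply by $u$, and add $Fu_2x$.

(2) Suppose $\|g'^+-g^+\|+\|g'^--g^-\|\le1/(2C)$. Using $g'$ in place of $g$ in the decomposition of $x$ leaves an error of norm at most $\|x\|/2$. Since $\cC$ is a closed convex cone, iteration shows that $g'$ is controlling with constant $2C$.

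Now write the small element $E'-g'\cdot\nu-Fh$ as $g'\cdot\nu'+Fy$. Then $(\nu+\nu',h+y)$ is a solution for $(E',g')$. Indeed, the constant terms of $\nu^\pm$ are positive and the units form an open set.
\end{proof}

For $a>0$ put $\|f\|_a:=\int_0^\infty e^{-at}|f(t)|\,dt$.

\begin{lemma}\label{log}
Suppose that $F_1\in\cA$ has no zero in $\{\Rea z\ge a\}$ and $F_1(\infty)=1$. Then there are a unit $U\in\cA$ and a real $f_1\in L^1$, with $\|f_1\|_a$ arbitrarily small, such that $F_1U=1-\hat f_1/(z+d)^5$.
\end{lemma}
\begin{proof}
The ideal $\cI:=\{\hat f/(z+d)^5\mid f\in L^1\}$ contains the transforms of $C_0^\infty(0,\infty)$. Choose $v\in\cI$ with $\|F_1-1-v\|<1$. Then $F_1-v$ is a unit and $F_1/(F_1-v)\in1+\cI$. So we may assume $F_1\in1+\cI$.

Define $\cA_a$ and $\cI_a$ like $\cA$ and $\cI$, with $\|f\|_a$ in place of $\|f\|_1$. Give $\hat f/(z+d)^5\in\cI_a$ the norm $\|f\|_a$. This norm dominates the norm of $\cA_a$, and $\cI$ is dense in $\cI_a$.

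The functions $F_1(\cdot+s)$, $0\le s\le\infty$, form a path of units of $\cA_a$ from $F_1$ to $1$. Hence $F_1=e^{v}$ with $v\in\cA_a$ and $v(\infty)=0$. Choose $v_0\in\cI$ such that $v_1:=v-v_0$ has norm less than $1$ in $\cA_a$. Then $e^{v_1}=F_1e^{-v_0}\in1+\cI$, and so
\[
v_1=(e^{v_1}-1)\,\frac{v_1}{e^{v_1}-1}\in\cI_a ,
\]
where the fraction is defined by its power series. Finally choose $v_2\in\cI$ close to $v_1$ in $\cI_a$, and put $U=e^{-v_0-v_2}$. Then $F_1U\in1+\cI$, and $F_1U-1=e^{v_1-v_2}-1$ is small in $\cI_a$.
\end{proof}

\begin{lemma}\label{start}
There are $a>0$ and $G\ge1$ such that the triple \eqref{first} is solvable for every $\kappa>a$.
\end{lemma}
\begin{proof}
Let $a>0$ and $f=f^+-f^-\in L^1$. The function $\mu(s):=\int_s^\infty e^{-a(t-s)}f^-(t)\,dt$ is nonnegative and satisfies
\[
\|\mu\|_1\le\|f\|_1/a,\qquad\mu(0)\le\|f\|_a,\qquad(z-a)\hat\mu=\mu(0)-\widehat{f^-}.
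\]
Hence, for $c_0\in\R$ and $t:=(c_0-\mu(0))/(a+d)$,
\begin{equation}\label{sign}
c_0+\hat f=(z+d)\alpha^++(z-a)\alpha^-,\qquad \alpha^+:=t+\frac{\widehat{f^+}}{z+d}\in\cC,\quad\alpha^-:=\hat\mu-t\in\cC .
\end{equation}
Thus, for the pair $g$ in \eqref{first}, every element $(G\tau/\Lambda)x$ with $x\in\cA$ equals $g\cdot\alpha$, where $\|\alpha^\pm\|\le C\|x\|$. The factor $G\tau/\Lambda$ vanishes only at $\infty$, so $g$ is controlling by (W1).

For $0<a<z_1$, define $t_0>0$ by requiring that the polynomial
\[
p_0(z):=(z+d)^4(z-a)-t_0(2z+d-a)
\]
vanish at $z_1$. As $a\uparrow z_1$, we have $t_0\to0$ and $p_0\to(z+d)^4(z-z_1)$. Fix $a$ so close to $z_1$ that $z_1$ is the only zero of $p_0$ in $\overline{\C_+}$ and is simple, and that all other points of $Z$ have real part less than $a$. The last requirement can be met because $Z$ is bounded and discrete in $\C_+$.

By (W1) and (W2), Lemma~\ref{log} applies to $F_1:=F(z+d)^5/p_0$. It gives
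\[
FU(z+d)^5=p_0-\hat f,\qquad \hat f=\hat f_1\,p_0/(z+d)^5,
\]
with $\|f\|_a$ as small as we wish. Apply \eqref{sign} to $f$ with $c_0=0$. We may assume $|t|<t_0$. Then $\nu^\pm:=(t_0+\alpha^\pm)/G$ belong to $\cC_+$, and their norms are less than $1$ for large $G$. For the triple \eqref{first} we obtain
\[
E-g\cdot\nu=\frac\tau\Lambda\,(p_0-\hat f)=F\,\frac{U(z+d)^3}{\Lambda},
\]
and the last factor is a unit.
\end{proof}

\subsection{The realization theorem}
\begin{theorem}\label{sufficient}
Let $\Omega\subseteq\R^n$, $n\ge2$, and $\pwr$ be as in Assumptions~\ref{ass}, and let $Z$ satisfy {\rm(Z1)} and {\rm(Z2)}. Then there is an operator $P=-\Delta+b_*\cdot\nabla+c_*$, with real coefficients smooth in $X$, such that for $B=\partial/\partial\vec n$ the pair $(P,B)$ is nonoscillatory and $Z(P,B)=Z$, with multiplicities.
\end{theorem}
\begin{proof}
If $Z=\emptyset$, take $P=-\Delta$. Assume $Z\ne\emptyset$.

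{\bf Step 1:} We construct configurations $\fC_k$, each extending the previous one, whose responses $(E_k,g_k)$ have solutions $(\nu_k,h_k)$ with
\begin{equation}\label{small}
\sup_{\C_+}|g_k\cdot\nu_k|\le1/k\qquad(k\ge1).
\end{equation}
Lemma~\ref{start}, Proposition~\ref{extend}(a) and Lemma~\ref{open}(2) provide $\fC_0$.

Suppose that $\fC_k$ is given. For small $\epsilon>0$, Lemma~\ref{open}(2) gives a solution $(\nu,h)$ for the triple $(E_k-\epsilon\tau(g_k^++g_k^-),g_k)$. Form the triple \eqref{next} from $\fC_k$ and this $\nu$, and call it $(E',g')$. Then
\[
E'-g'\cdot(\epsilon,\epsilon)=Fh/\Theta ,
\]
and $g'=(\tau/\Theta)g_k$ is controlling by Lemma~\ref{open}(1). So $(E',g')$ is solvable. Since $|\Theta|\ge1/2$, we also have $|g'\cdot(\epsilon,\epsilon)|\le1/(2k+2)$ in $\C_+$ if $\epsilon$ is small. Proposition~\ref{extend}(b) and Lemma~\ref{open}(2) now provide $\fC_{k+1}$.

{\bf Step 2:} On each compact subset of $X$ the coefficients of $\fC_k$ are eventually independent of $k$. Their limits $\rho,b,c$ are smooth, $\rho>0$, and they equal $1,0,q$ near $\pwr$. Put
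\[
Pu:=\rho^{-1}\big(-\operatorname{div}(\rho\nabla u)+b\cdot\nabla u+cu\big).
\]
This operator has the required form. Let $\fb_z$, $\ell_j$ and $m$ now refer to the limit coefficients on $\Omega$. By \eqref{stable},
\begin{equation}\label{global}
\mathcal B_{P,B}(u,\rho u)+\kappa\sum_j\ell_j(u)^2=\fb_0(u,u)\ge\int_\Omega mu^2\qquad\text{for real }u\in\cD .
\end{equation}
Since $\ell_j(u)^2\le\ell_j(1)\int_{N_0^j}\rho u^2$, the weight $\rho$ is admissible. By Proposition~\ref{gauge}, $(P,B)$ is nonoscillatory.

Let $\bP$ be the minimal realization in $L^2(\rho\,dx)$, and put $\bP^\circ:=\bP+\kappa\sum_j1_{N_0^j}\ell_j$. For $x>0$ and real $f\in L^2(\rho\,dx)$, let $v_k\in V_k$ solve $\fb_x(v_k,\varphi)=\int\rho f\varphi$ for all $\varphi\in V_k$. By \eqref{global}, $\|v_k\|_{L^2(\rho)}\le\|f\|_{L^2(\rho)}/x$, and $\int mv_k^2$ is bounded.

The truncated resolvents of $P+W$ converge strongly to those of $\bP+W$. Since $\bP^\circ$ is a bounded perturbation of $\bP+W$, the Neumann series gives $v_k\to(\bP^\circ+x)^{-1}f$ for large $x$. It follows that $\bP^\circ$ is m-accretive. It also follows that $(\bP^\circ+x)^{-1}f$ is a weak solution of the damped problem which lies in $L^2((\rho+m)\,dx)$.

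{\bf Step 3:} There is only one such solution. Indeed, let $u$ be the difference of two of them. Let $\chi=\psi(\omega/R)$, where $\psi$ is a fixed smooth cutoff equal to $1$ on $[0,1]$. For large $R$, \eqref{global} gives
\[
x\int\rho\chi^2u^2\le\fb_x(\chi u,\chi u)=\int\big(\rho|\nabla\chi|^2+\chi\,b\cdot\nabla\chi\big)u^2\le\frac CR\int mu^2 .
\]
Letting $R\to\infty$ we get $u=0$.

Let $u_k$ be the solution for $\fC_k$ at a large $x>0$ with datum $\ell_j$. By \eqref{stable} and the Caccioppoli inequality, every subsequence of $(u_k)$ has a further subsequence converging weakly in $H^1_\loc(X)$ to a solution in $L^2((\rho+m)\,dx)$. So $u_k$ converges weakly to $(\bP^\circ+x)^{-1}1_{N_0^j}$. By \eqref{accr} and Vitali's theorem,
\[
E_k(z)\longrightarrow E_\infty(z):=\det\Big(\delta_{ij}-\kappa\,\ell_i\big((\bP^\circ+z)^{-1}1_{N_0^j}\big)\Big)
\]
locally uniformly in $\C_+$. Note that $E_\infty(x)\to1$ as $x\to+\infty$. The function $E_\infty$ is the perturbation determinant of $\bP$ relative to $\bP^\circ$. As in Step 2 of the proof of Theorem~\ref{necessary}, its zero set in $\C_+$ is $Z(P,B)$, with multiplicities.

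By \eqref{small}, $Fh_k=E_k-g_k\cdot\nu_k\to E_\infty$. Hence $h_k$ converges locally uniformly in $\C_+\setminus Z$, and by the maximum principle in all of $\C_+$. Its limit $h$ satisfies $Fh=E_\infty$, so $h\not\equiv0$. The $h_k$ have no zeros, and by Hurwitz's theorem neither does $h$. Therefore $Z(P,B)=Z$.
\end{proof}

\subsection{Consequences}
\begin{cor}\label{cor}
\begin{enumerate}
\item If $(P,B)$ is nonoscillatory, then $\sum_{z\in Z(P,B)}\Rea z<\infty$, and the accumulation points of $Z(P,B)$ form a compact null subset of the imaginary axis.
\item Let $Z\subset\C_+$ be a countable multiset which is invariant under conjugation, satisfies {\rm(Z2)}, and lies in a sector $|\operatorname{Im}z|\le C\Rea z$. Then $Z$ is the unstable spectrum of a nonoscillatory operator if and only if $\sum_{z\in Z}|z|<\infty$.
\end{enumerate}
\end{cor}
\begin{proof}
(1) The function in (Z1) is bounded and holomorphic in $\C_+$, continuous in $\overline{\C_+}$, and tends to $1$ at infinity. So its zeros form a bounded Blaschke sequence, and its boundary zeros form a null set.

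(2) Necessity follows from (1). For sufficiency, put
\[
\mathsf B(z):=\prod_{\zeta\in Z}\frac{z-\zeta}{z+\bar\zeta},\qquad F(z):=\Big(\frac z{z+1}\Big)^2\mathsf B(z).
\]
In the sector, $|iy-\zeta|$ is at least a fixed multiple of $|y|$. Hence $|\mathsf B'(iy)|=\sum2\Rea\zeta/|iy-\zeta|^2\le C'/y^2$. Thus $F$ is Lipschitz on the imaginary axis, with square integrable derivative. It is also bounded, real on the real axis, and $F-1=O(1/|z|)$ at infinity. By the Paley--Wiener theorem, $F=1-\hat f$ with $f$ real and $(1+t)f\in L^2$. So $f\in L^1$, and Theorem~\ref{sufficient} applies.
\end{proof}

\begin{rem}
The numbers $z_j=1/(j\log^2(j+1))$, $j\ge1$, occur, although $\sum z_j^s=\infty$ for every $s<1$. So the exponent in Corollary~\ref{cor}(1), which is the one appearing in \cite{FLLS,BO}, cannot be lowered. If $F$ is the function constructed above for this sequence and $z_0>z_1$, then $F(z+i)F(z-i)(z-z_0)/(z+z_0)$ satisfies (Z1) and (Z2), and its zeros accumulate at $\pm i$.
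\end{rem}

\begin{rem}
Replacing $P$ by $P-\lambda$ describes the spectrum to the left of any real $\lambda$ for which $(P-\lambda,B)$ is nonoscillatory. The coefficients in Theorem~\ref{sufficient} are in general unbounded at infinity of $X$. We do not determine which spectra occur for uniformly elliptic operators with globally bounded coefficients.
\end{rem}

\appendix
\section{}
We give the two constructions used in Section~\ref{s4}.

\begin{lemma}\label{ray}
There are a smooth embedding $\Phi:\Sigma\to\Omega$ and a proper function $\omega:X\to[0,\infty)$, smooth in a neighborhood of $X$, such that $\omega\circ\Phi=\omega_1(x_1)$.
\end{lemma}
\begin{proof}
The space $X$ is connected, locally connected, locally compact and not compact. So it has an end, that is, a decreasing sequence of components $U_k$ of $X\setminus\overline{X_k}$ which are not relatively compact. Since $\pwr$ is locally Lipschitz, each $U_k\cap\Omega$ is connected.

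Choose $y_k\in U_k\cap\Omega$ and join $y_k$ to $y_{k+1}$ by a polygonal arc in $U_k\cap\Omega$. Erasing loops and rounding corners gives a smooth simple ray in $\Omega$ which leaves every compact subset of $X$. A sufficiently thin tubular neighborhood gives an embedding $\Phi$ of the larger box $[-2,\infty)\times[-5,5]^{n-1}$ into $\Omega$, proper as a map into $X$.

The set $X$ is closed in the open set $\R^n\setminus\pwd$, which carries a smooth nonnegative proper function. Interpolate between this function and $\omega_1(x_1)$, using a cutoff equal to $1$ on $\Sigma$ and supported in the interior of the larger box.
\end{proof}

\begin{lemma}\label{homog}
Let $A$ be a symmetric measurable matrix field and $\rho$ a bounded measurable function on a bounded open set. Suppose that $\epsilon I\le A\le\rho I$ for some $\epsilon>0$. Then there are scalar functions $\sigma_i$, uniformly bounded above and away from zero, such that $\sigma_i\rightharpoonup\rho$ weakly-$*$ and $\sigma_iI$ $H$-converges to $A$.
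\end{lemma}
\begin{proof}
Suppose first that $A$ and $\rho$ are constant, and choose orthonormal coordinates in which $A=\operatorname{diag}(a_1,\dots,a_n)$. Let $s_l$ be the $1$-periodic function equal to $1\pm\sqrt{1-a_l/\rho}$ on the two halves of a period. Its mean is $1$ and its harmonic mean is $a_l/\rho$. Put
\[
\sigma_i(x):=\rho\prod_{l=1}^ns_l(ix_l).
\]
The $l$-th periodic corrector depends only on $x_l$, so the homogenized matrix is $A$. The upper and lower bounds for $\sigma_i$ depend only on $n$, $\epsilon$ and $\rho$.

By the locality of $H$-convergence, the lemma holds for coefficients which are constant on the cubes of a grid. In general, the averages of $(A,\rho)$ over finer and finer grids satisfy the same inequalities and converge almost everywhere, hence in both topologies. These topologies are metrizable on the bounded sets in question \cite{JKO}, and a diagonal argument completes the proof.
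\end{proof}

\end{document}
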